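\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bw}{\bigwedge}
\newcommand{\bv}{\bigvee}

\title{Representable posets via compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(\alpha,\beta)$-representation of a poset is an embedding into a powerset that turns existing meets of fewer than $\alpha$ elements into intersections, and existing joins of fewer than $\beta$ elements into unions. Egrot proved that for $3\leq\alpha,\beta\leq\omega$ the posets with such a representation form an elementary class with no finite axiomatization. We give a short proof that uses neither ultraproducts nor games. A compactness argument yields explicit axioms, and a poset built from a path shows that no finite number of axioms will do. The same construction shows that no first order sentence defines representability even among finite posets.
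\end{abstract}

\section{Introduction}
Any poset can be drawn as a family of sets in which meets are intersections, or as one in which joins are unions. Asking for both at once is a real restriction. For finite meets and joins in a lattice it amounts to distributivity. For semilattices it amounts to a sequence of distributive laws \cite{Bal69}, which cannot be replaced by finitely many axioms \cite{Kea97}. For posets we have the following result (see definition \ref{D;rep} for the terminology).

\begin{theorem}[Egrot]\label{T;main}
Let $3\leq\alpha,\beta\leq\omega$. Then the $(\alpha,\beta)$-representable posets form an elementary class, and this class is not finitely axiomatizable.
\end{theorem}

The first assertion, together with the second when $\alpha$ or $\beta$ is $\omega$, is the main result of \cite[theorems 4.5 and 4.6]{Egr16}. The remaining cases were settled in \cite{Egr18}.

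The earlier proofs of the first assertion are indirect. The original one checks closure under ultraproducts and ultraroots and then relies on the Keisler--Shelah theorem. In \cite{Egr21} ultraroots are replaced by elementary substructures, so that a theorem of Frayne, Morel and Scott \cite{FMS62} can be used instead. Explicit axioms are extracted from games in \cite{Egr19,Egr21}, but their correctness is deduced from the fact that the class is already known to be elementary. For the second assertion, both \cite{Egr16} and \cite{Egr18} construct non-representable posets with a representable ultraproduct. To cover all $\alpha$ and $\beta$, the posets in \cite{Egr18} are defined recursively, and their ultraproduct is analysed through a system of maps between them.

Here we start from the axioms. The $n$th axiom says that there is no obstruction to representability on $n$ elements, and the compactness of $\{0,1\}^P$ shows at once that these axioms suffice. To see that finitely many do not, we need only a non-representable poset that becomes representable when any one of a large number of elements is deleted. We write one down as a family of sets with at most three points each. This treats all $\alpha$ and $\beta$ together, and uses nothing beyond the two compactness theorems in section \ref{S;compact}.

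Several of the ingredients are borrowed. Lemma \ref{L;sep} is a version of \cite[theorem 2.7]{Egr16}, which we reprove. Passing from finite pieces to a whole structure by compactness is the classical method of Mal'cev \cite{Mal71}, familiar from the de Bruijn--Erd\H{o}s theorem \cite{BruErd51}, and we use it in the topological form of Gottschalk \cite{Got51}. The idea of following one troublesome join with a long sequence of forced meets comes from \cite{Egr18}, and a different combinatorial problem, 3SAT, is encoded in representability in \cite{VanA16}. As far as we know, the axioms given here and the encoding of paths in graphs have not appeared before.

Section \ref{S;reps} relates representations to filters, and section \ref{S;compact} states the compactness theorems. Theorem \ref{T;main} is proved in section \ref{S;elem}. Section \ref{S;further} is not needed for that proof. There we rule out a finite axiomatization over finite posets, a possibility left open at the end of \cite{Egr18}, and we recover the results of \cite[section 5]{Egr16} on pseudoelementary classes.

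\section{Representations and filters}\label{S;reps}
Unless we say otherwise, $\alpha$ and $\beta$ are fixed with $3\leq\alpha,\beta\leq\omega$, and `representable' means `$(\alpha,\beta)$-representable'.

\begin{definition}[$(\alpha,\beta)$-representation]\label{D;rep}
A poset $P$ is \emph{$(\alpha,\beta)$-representable} if there are a set $X$ and an order embedding $h\colon P\to\wp(X)$ such that, for $S\subseteq P$,
\begin{enumerate}
\item $h(\bw S)=\bigcap h[S]$ whenever $|S|<\alpha$ and $\bw S$ exists, and
\item $h(\bv S)=\bigcup h[S]$ whenever $|S|<\beta$ and $\bv S$ exists.
\end{enumerate}
We allow $S=\emptyset$, so a top goes to $X$ and a bottom to $\emptyset$, as required in \cite{Egr16}.
\end{definition}

Nothing is lost by excluding the value $2$. If $X$ is $P$ without its bottom (if any), then $p\mapsto\{x\in X:x\leq p\}$ is an $(\alpha,2)$-representation. By this and its dual, when either parameter is $2$ we get the elementary class of all posets.

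\begin{definition}[Filter on a subset]\label{D;filter}
Let $A\subseteq P$. A set $F\subseteq P$ is a \emph{filter on $A$} if the following hold for all $a\in A$ and $S\subseteq A$.
\begin{enumerate}
\item[(M)] If $|S|<\alpha$ and $a=\bw S$ in $P$, then $a\in F\iff S\subseteq F$.
\item[(J)] If $|S|<\beta$ and $a=\bv S$ in $P$, then $a\in F\iff S\cap F\neq\emptyset$.
\end{enumerate}
We say $A$ is \emph{separated in $P$} if for all $p\not\leq q$ in $A$ some filter on $A$ contains $p$ and omits $q$.
\end{definition}

Note that meets and joins are computed in $P$, not in $A$, and that whether $F$ is a filter on $A$ depends only on $F\cap A$. A filter on $P$ is up-closed, by (M) applied to $p=p\wedge q$ for $p\leq q$.

\begin{lemma}\label{L;sep}
$P$ is representable if and only if it is separated in itself.
\end{lemma}
\begin{proof}
Maps $h\colon P\to\wp(X)$ correspond to families $(F_x)_{x\in X}$ of subsets of $P$, by the rule $x\in h(p)\iff p\in F_x$. Conditions 1 and 2 of definition \ref{D;rep} say exactly that every $F_x$ is a filter on $P$. In that case $h$ is order preserving, and it is an order embedding exactly when for all $p\not\leq q$ some $F_x$ contains $p$ and omits $q$.
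\end{proof}

\section{Compactness}\label{S;compact}
We use two standard results, for which see e.g.\ \cite{Her06} and \cite{ChaKei90} respectively. We identify $\wp(P)$ with the product space $\{0,1\}^P$.

\begin{theorem}[Tychonoff]\label{T;tych}
For every set $P$ the space $\{0,1\}^P$ is compact.
\end{theorem}

\begin{theorem}[First order compactness]\label{T;fo}
A sentence that follows from a first order theory follows from a finite subset of that theory.
\end{theorem}

\section{Axioms for representable posets}\label{S;elem}

\begin{proposition}\label{P;local}
$P$ is representable if and only if every finite subset of $P$ is separated in $P$.
\end{proposition}
\begin{proof}
We use lemma \ref{L;sep}. A filter on $P$ is a filter on each subset, which gives the forward direction. For the converse fix $p\not\leq q$. For finite $A$ with $\{p,q\}\subseteq A\subseteq P$, let $K_A$ be the set of filters on $A$ that contain $p$ and omit $q$. Then $K_A$ is non-empty by assumption, and it is closed in $\{0,1\}^P$ because it is defined by finitely many coordinates. Since $K_{A\cup B}\subseteq K_A\cap K_B$, theorem \ref{T;tych} provides an $F$ lying in every $K_A$. Each instance of (M) or (J) involves only finitely many elements, so $F$ is a filter on $P$, and it contains $p$ and omits $q$.
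\end{proof}

\begin{theorem}\label{T;elem}
The representable posets form an elementary class.
\end{theorem}
\begin{proof}
By proposition \ref{P;local} we need only write down, for each $n\geq 2$, a sentence $\sigma_n$ saying that all $n$-element subsets are separated. Below, $k$ ranges over $\{1,\ldots,n\}$, and $I$ and $T$ range over its subsets. The formulas
\[
\mu_{I,k}:\ \forall y\Big(y\leq x_k\leftrightarrow\bw_{i\in I}y\leq x_i\Big),
\qquad
\nu_{I,k}:\ \forall y\Big(x_k\leq y\leftrightarrow\bw_{i\in I}x_i\leq y\Big)
\]
say that $x_k$ is the meet, respectively the join, of $\{x_i:i\in I\}$. Let $\theta_T$ be the conjunction of the finitely many formulas
\begin{itemize}
\item $\neg\mu_{I,k}$, where $|I|<\alpha$ and exactly one of $k\in T$ and $I\subseteq T$ holds,
\item $\neg\nu_{I,k}$, where $|I|<\beta$ and exactly one of $k\in T$ and $I\cap T\neq\emptyset$ holds.
\end{itemize}
For distinct $x_1,\ldots,x_n$ this says that $\{x_i:i\in T\}$ is a filter on $\{x_1,\ldots,x_n\}$. So we can take
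\[
\sigma_n:\ \forall x_1\ldots\forall x_n\Big(\big(x_1\not\leq x_2\wedge\bw_{i<j}x_i\neq x_j\big)\rightarrow\bv_{T:\ 1\in T,\ 2\notin T}\theta_T\Big).\qedhere
\]
\end{proof}

We turn to the second half of theorem \ref{T;main}. Graphs will be finite and simple, with edges regarded as two-element sets.

\begin{definition}[The poset $P(G)$]\label{D;PG}
Let $G=(V,E)$ be a graph with two distinguished vertices $s\neq t$ that are not adjacent, and let $c\notin V$. Then $P(G)$ is the following family of sets, ordered by inclusion:
\[
\{c\},\qquad \{v\}\text{ and }\{c,v\}\text{ for }v\in V,\qquad \text{the edges of }G,\qquad \{c,s,t\}.
\]
\end{definition}

For example, the path with vertices $s,u,t$ gives the poset below.
\begin{center}
\begin{tikzpicture}[scale=.85]
\node (s) at (-3,0) {$\{s\}$};
\node (u) at (-1,0) {$\{u\}$};
\node (c) at (1,0) {$\{c\}$};
\node (t) at (3,0) {$\{t\}$};
\node (su) at (-4,1.8) {$\{s,u\}$};
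\node (cs) at (-2,1.8) {$\{c,s\}$};
\node (cu) at (0,1.8) {$\{c,u\}$};
\node (ut) at (2,1.8) {$\{u,t\}$};
\node (ct) at (4,1.8) {$\{c,t\}$};
\node (cst) at (1,3.3) {$\{c,s,t\}$};
\draw (s)--(su)--(u)--(ut)--(t);
\draw (s)--(cs)--(c)--(ct)--(t);
\draw (u)--(cu)--(c);
\draw (cs)--(cst)--(ct);
\end{tikzpicture}
\end{center}

Let $S\subseteq P(G)$ be non-empty. Since $P(G)$ contains all singletons, $\bw S$ is $\bigcap S$ whenever it exists. Also, every non-empty subset of a member of $P(G)$ is a member, apart from $\{s,t\}$. So $\bv S$ is $\bigcup S$ whenever it exists, with the one exception $\{s\}\vee\{t\}=\{c,s,t\}$.

\begin{proposition}\label{P;path}
$P(G)$ is representable if and only if $G$ has no path from $s$ to $t$.
\end{proposition}
\begin{proof}
We use lemma \ref{L;sep} in both directions. Suppose there is a path, and let $F$ be a filter on $P(G)$ containing $\{c\}$. Since $\{c\}\leq\{s\}\vee\{t\}$, it contains $\{s\}$ or $\{t\}$. For each edge $\{u,v\}$ we have $\{v\}=\{u,v\}\wedge\{c,v\}$, so $\{u\}\in F$ implies $\{v\}\in F$. Thus $\{s\}\in F$ in either case. As $\{c\}\not\leq\{s\}$, the poset is not representable.

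Suppose there is no path. Partition $V$ into sets $V_s\ni s$ and $V_t\ni t$ with no edges between them. Then
\[
\text{each member of $P(G)$ not containing $c$ is a subset of $V_s$ or of $V_t$.}\tag{$*$}
\]
Let $W$ be $V_s\cup\{c\}$, or $V_t\cup\{c\}$, or $\{v\}$ for some $v\in V$, and put
\[
F_W=\{a\in P(G):a\cap W\neq\emptyset\}.
\]
We claim that $F_W$ is a filter on $P(G)$. It is non-empty and up-closed, and $P(G)$ has no bottom. This deals with $S=\emptyset$ and with the forward implication in (M). Condition (J) follows from our description of joins, because $W$ intersects $\{c,s,t\}$ only if it intersects $\{s,t\}$. For the rest of (M), let $a=\bw S=\bigcap S$ with $\emptyset\neq S\subseteq F_W$. If $W=\{v\}$ then $v\in a$, as required. Otherwise, by symmetry, let $W=V_s\cup\{c\}$, and suppose $a\notin F_W$. Then $\emptyset\neq a\subseteq V_t$, so every member of $S$ intersects both $V_t$ and $W$, and hence contains $c$ by $(*)$. So $c\in a$, a contradiction.

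Finally, let $a\not\leq b$ in $P(G)$. If $a\setminus b$ contains some $v\in V$, take $W=\{v\}$. Otherwise $c\in a\setminus b$, so by $(*)$ and symmetry we may assume $b\subseteq V_t$, and we take $W=V_s\cup\{c\}$. In both cases $F_W$ contains $a$ and omits $b$.
\end{proof}

\begin{theorem}\label{T;nfa}
The class of representable posets has no finite axiomatization.
\end{theorem}
\begin{proof}
Suppose it has one. By theorem \ref{T;fo} there is then an $n\geq2$ such that every poset satisfying $\sigma_2,\ldots,\sigma_n$ is representable. Let $G$ be a path from $s$ to $t$ with $n+1$ edges. Any $A\subseteq P(G)$ with $|A|\leq n$ omits some edge $e$, so it lies in the subposet $P(G)\setminus\{e\}=P(G-e)$. This is representable by proposition \ref{P;path}, so $A$ is separated in $P(G-e)$. A relation $a=\bw S$ or $a=\bv S$ among elements of $A$ that holds in $P(G)$ also holds in this subposet, so $A$ is separated in $P(G)$ too. Thus $P(G)$ satisfies $\sigma_2,\ldots,\sigma_n$. But it is not representable, by proposition \ref{P;path}.
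\end{proof}

Theorems \ref{T;elem} and \ref{T;nfa} together are theorem \ref{T;main}.

\section{Finite posets and complete representations}\label{S;further}
Theorem \ref{T;nfa} leaves room for a sentence that defines representability correctly for finite posets only. We can exclude this by combining proposition \ref{P;path} with the locality of first order logic \cite{Gai82} (see also \cite[chapter 4]{Lib04}). The \emph{$r$-neighbourhood} of a tuple in a graph is the subgraph induced on the vertices at distance at most $r$ from some entry of the tuple.

\begin{theorem}[Gaifman]\label{T;gaifman}
For each first order formula $\psi(\bar x)$ in the language of graphs there is $r<\omega$ with the following property. If $\bar u$ and $\bar v$ are tuples in a finite graph $H$, and some isomorphism between their $r$-neighbourhoods takes $\bar u$ to $\bar v$, then $H\models\psi(\bar u)\iff H\models\psi(\bar v)$.
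\end{theorem}

\begin{theorem}\label{T;finite}
There is no first order sentence $\phi$ such that a finite poset is representable if and only if it satisfies $\phi$.
\end{theorem}
\begin{proof}
Suppose $\phi$ is such a sentence. By antisymmetry we may assume it does not use equality. Given $G,s,t,c$ as in definition \ref{D;PG}, let $H$ be $G$ with $c$ added as an isolated vertex. Each element of $P(G)$ has the form $\{x_1,x_2,x_3\}$ for vertices $x_i$ of $H$, not necessarily distinct. The conditions
\[
\{x_1,x_2,x_3\}\in P(G)\qquad\text{and}\qquad\{x_1,x_2,x_3\}\subseteq\{y_1,y_2,y_3\}
\]
are expressed in $H$ by fixed formulas with parameters $c,s,t$. Replace each variable of $\phi$ by a triple, restrict the quantifiers by the first formula, and replace $\leq$ by the second. We obtain a formula $\psi$, independent of $G$, with $H\models\psi(c,s,t)\iff P(G)\models\phi$. By proposition \ref{P;path} this holds exactly when there is no path from $s$ to $t$.

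Take $r$ from theorem \ref{T;gaifman}, and let $G$ consist of two disjoint cycles of length $4r+4$. Let $s$ and $t$ be opposite vertices of one cycle, and let $t'$ lie on the other. The $r$-neighbourhoods of $(c,s,t)$ and $(c,s,t')$ each consist of the isolated vertex $c$ and two separate paths on $2r+1$ vertices, centred at the other two entries. So $\psi$ cannot distinguish these triples. This is a contradiction, as there is a path from $s$ to $t$ but none from $s$ to $t'$.
\end{proof}

Now allow $\alpha$ or $\beta$ to be the symbol $C$, meaning that there is no bound on $|S|$. The proof of lemma \ref{L;sep} is unaffected. Recall that a class is \emph{pseudoelementary} if it consists of the reducts of the models of a first order theory in a larger language. The next result is from \cite[section 5]{Egr16}. We shorten its proof by combining the observation about meets made there with the use of a ternary predicate, as in \cite[section 2]{Egr21}, in place of a second sort.

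\begin{theorem}[Egrot]
For $\alpha,\beta\in\{3,4,\ldots,\omega,C\}$ the $(\alpha,\beta)$-representable posets form a pseudoelementary class.
\end{theorem}
\begin{proof}
If $a=\bw S$ with $S\subseteq F$, then $a$ is also the meet of $\{b\in F:b\geq a\}$, since this set contains $S$ and has $a$ as a lower bound. So for $\alpha=C$ and up-closed $F$, condition (M) on $P$ says that $a=\bw\{b\in F:b\geq a\}$ always implies $a\in F$. Dually, for $\beta=C$, condition (J) says that $a=\bv\{b\notin F:b\leq a\}$ always implies $a\notin F$. Both statements are first order in $(P,\leq,F)$. For parameters at most $\omega$, conditions (M) and (J) are already sets of first order statements. We can therefore add a ternary predicate $R$, with axioms saying that if $p\not\leq q$ then $\{a:R(p,q,a)\}$ is a filter on $P$ containing $p$ and omitting $q$. By lemma \ref{L;sep}, the posets that can be expanded to models of these axioms are the representable ones.
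\end{proof}

\end{document}
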